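\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\newcommand{\B}{\mathrm{B}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Cen}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\let\le\leqslant
\let\ge\geqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Brauer relations in positive characteristic: a short proof]
{A short proof of the Bartel--Spencer theorem on Brauer relations in positive
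characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bartel and Spencer have described the primitive relations between permutation
representations of a finite group in characteristic $p$, for all groups other
than $(p,p)$-Dress groups. We give a short proof of their theorem, assuming only
Conlon's induction theorem and textbook facts. The proof also shows that the
only $(p,p)$-Dress groups that need to be excluded are the $p$-quasi-elementary
ones, and it corrects the statement for one family of groups.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This paper is about the question of when two finite $G$-sets, for a finite group
$G$, have isomorphic permutation modules in characteristic $p>0$. We begin with
the definitions that are needed to state the theorem.

The \emph{Burnside ring} $\B(G)$ is the Grothendieck ring of finite $G$-sets
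under disjoint union and Cartesian product. We abbreviate the class of $G/H$ to
$H$, so that the subgroups of $G$, up to conjugacy, form a $\Z$-basis of $\B(G)$,
and $G$ is the identity element. For a commutative ring $F$, let $\R_F(G)$ be the
Grothendieck ring of finitely generated $F[G]$-modules with respect to direct
sums. The kernel of the map $\B(G)\to\R_F(G)$, $X\mapsto F[X]$, is denoted by
$\K_F(G)$, and its elements are the \emph{(Brauer) relations} of $G$ over $F$. A
relation is \emph{imprimitive} if it is a sum of relations induced from proper
subgroups and relations inflated from proper quotients, and $\Prim_F(G)$ is the
group of relations modulo imprimitive ones. Generators of $\Prim_F$ for all
subquotients of $G$ therefore yield generators of $\K_F(G)$.

The groups $\Prim_\Q(G)$ are the subject of the work of Bartel and Dokchitser
\cite{BD}, which extends the results of Tornehave and Bouc \cite{Bouc} on groups
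of prime power order, and uses ideas of Deligne \cite{Del}. Positive
characteristic was taken up by Bartel and Spencer \cite{GFI,BS}; see also
\cite{Spe}. Our aim is to give a simpler proof of their main result,
\cite[Theorem 1.1]{BS}.

Let $p$, $q$ and $l$ denote prime numbers, not necessarily distinct. A finite
group is \emph{$q$-quasi-elementary} if some cyclic normal subgroup has $q$-power
index. It is \emph{$p$-hypo-elementary}, respectively a \emph{$(p,q)$-Dress
group}, if its quotient by some normal $p$-subgroup is cyclic, respectively
$q$-quasi-elementary.

\begin{theorem}\label{thm:main}
Let $F$ be a field of characteristic $p$, or a discrete valuation ring whose
residue field is finite of characteristic $p$. Let $G$ be a finite group with
$\Prim_F(G)\ne0$.
\begin{enumerate}[leftmargin=*,label={\upshape(\Alph*)}]
\item The group $G$ is not $p$-hypo-elementary, and one of the following holds:
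\begin{enumerate}[leftmargin=*,label={\upshape(\roman*)}]
\item $G=C\rtimes Q$ has order coprime to $p$, with $C$ cyclic and $Q$ a
$q$-group, and either $\#C$ is not prime or the action of $Q$ on $C$ is not
faithful;
\item $G=W\rtimes D$, where $W\cong(C_l)^d$ with $d\ge1$, and $D$ is a
$(p,q)$-Dress group that acts faithfully on $W$; in addition, either $W$ is
irreducible under $D$, or $D$ is a $q$-group and $W$ is the direct product of two
$D$-stable subgroups of order $l$;
\item $G$ has a minimal normal subgroup $W\cong S^d$, with $S$ non-abelian simple
and $d\ge1$, such that $D=G/W$ is a $(p,q)$-Dress group and the natural map
$D\to\Out(W)$ is injective;
\item $G$ is $p$-quasi-elementary, and in particular a $(p,p)$-Dress group.
\end{enumerate}
\item In the first three cases, $\Prim_F(G)$ is as follows.
\begin{enumerate}[leftmargin=*,label={\upshape(\roman*)}]
\item It is equal to $\Prim_\Q(G)$, for which see \cite[Theorem A]{BD}.
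\item Necessarily $l\ne p$. We have $\Prim_F(G)\cong\Z$ if $W$ is irreducible and
$D$ is $p$-hypo-elementary, or if $D$ is trivial. Otherwise
$\Prim_F(G)\cong\Z/q\Z$. The following element $\Theta$ is a generator:
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item for $d=1$ and $D=C_{mn}$ with $m,n>1$ coprime,
$$\Theta=G-D+\alpha(C_n-WC_n)+\beta(C_m-WC_m),$$
with any $\alpha,\beta\in\Z$ such that $\alpha m+\beta n=1$;
\item for $d=1$ and $D=C_{q^{k+1}}$ with $k\ge0$,
$$\Theta=C_{q^k}-qD-WC_{q^k}+qG;$$
\item for $d\ge2$,
$$\Theta=G-D+\sum_U\bigl(U\N_D(U)-W\N_D(U)\bigr),$$
with $U$ running over the subgroups of index $l$ in $W$, up to $G$-conjugacy.
\end{enumerate}
\item We have $\Prim_F(G)\cong\Z$ if $D$ is $p$-hypo-elementary, and
$\Prim_F(G)\cong\Z/q\Z$ if not. Relations in which $G$ has coefficient $1$ exist,
and each of them is a generator.
\end{enumerate}
\end{enumerate}
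\end{theorem}

\begin{remark}
The statement differs from \cite[Theorem 1.1]{BS} in two places. First, (A)(iv)
is stronger, since \cite{BS} allows all $(p,p)$-Dress groups there. Secondly, the
reducible case of (ii) is false as printed in \cite{BS}, and we have corrected
it. There, $G$ is asserted to be a product
$(C_l\rtimes D_1)\times(C_l\rtimes D_2)$, whereas $D$ need only be a subgroup of
such a $D_1\times D_2$; and $\Prim_F(G)$ is asserted to be infinite whenever $D$
is $p$-hypo-elementary, whereas this happens only for trivial $D$. Example
\ref{ex:18} shows that both corrections are necessary.
\end{remark}

The proof is organised as follows. Section \ref{sec:first} shows that, away from
Dress groups, the class of a relation in $\Prim_F(G)$ is determined by its
coefficient of $G$. This strategy comes from \cite[Theorem 4.3]{BD} and
\cite{GFI}. The required results of \cite{GFI}, which are quoted in \cite{BS},
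are proved here directly from a lemma of Dress \cite{Dress}, whose proof we also
include.

The simplification lies in the three remaining steps. In Section
\ref{sec:relations}, we obtain the relation in (B)(ii)(c) by splitting $F[W]$
with idempotents, as one would in characteristic $0$. This replaces the fixed
point calculations of \cite[\S4]{BS} and the six lemmas that support them. In
Section \ref{sec:reduction}, we reduce Dress groups to quasi-elementary ones by a
single identity in $\B(G)$. It replaces the rank and saturation argument of
\cite[Theorem 3.2]{BS}, and also covers $q=p$. We then find the structure of all
other groups with primitive relations by asking whether $O^q(G)$ is nilpotent.
These two cases replace the thirteen of \cite[Theorem 3.4]{BS}, and need no
cohomology. Theorem \ref{thm:main} is deduced at the end of that section. The
classification in characteristic $0$ is not used in any of the proofs.

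\subsection*{Notation}
From now on, $p$ and $F$ are as in Theorem \ref{thm:main}, relations are over
$F$, and all groups are finite. A \emph{Dress group} is a group that is
$(p,q)$-Dress for some $q$. We write $\N_G(H)$ and $\Cen_G(H)$ for the normaliser
and the centraliser of $H$, $O_p(G)$ for the largest normal $p$-subgroup of $G$,
and $O^q(G)$ for the smallest normal subgroup of $q$-power index. No non-trivial
quotient of $O^q(G)$ is a $q$-group. Juxtaposition, as in $WH$, denotes a product
of subgroups, while a dot denotes multiplication in $\B(G)$. For relations
$\Theta$ and $\Theta'$, we write $\Theta\sim\Theta'$ if their difference is
imprimitive.

\section{Fixed points and induction theorems}\label{sec:first}

We will freely use the following consequences of the definitions. A
$p$-hypo-elementary group has a normal Sylow $p$-subgroup with cyclic quotient,
so its commutator subgroup is a $p$-group. Dress groups are soluble. The classes
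of $p$-hypo-elementary and of $(p,q)$-Dress groups are closed under subgroups and
quotients, and if $N$ is a normal $p$-subgroup of $G$ with $G/N$ in one of these
classes, then $G$ is in the same class. Finally, $G$ is a $(p,q)$-Dress group if
and only if $O^q(G)$ is $p$-hypo-elementary.

For $H\le G$, let $f_H\colon\B(G)\to\Z$ be the ring homomorphism
$X\mapsto\#X^H$. By Burnside's theorem, an element of $\B(G)$ is determined by
its images under all $f_H$. Note that $f_G(X)$ is the coefficient of $G$ in $X$.
Since the $q$-group $H/O^q(H)$ acts on the fixed points of $O^q(H)$, we have
\begin{equation}\label{eq:cong}
f_H(X)\equiv f_{O^q(H)}(X)\pmod q.
\end{equation}

\begin{theorem}[Conlon's Induction Theorem]\label{thm:Conlon}
An element $\Theta\in\B(G)$ is a relation if and only if $f_H(\Theta)=0$ for all
$p$-hypo-elementary $H\le G$. In particular, $\K_F(G)=0$ if $G$ is
$p$-hypo-elementary.
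\end{theorem}
\begin{proof}
See \cite[\S81B]{CR} or \cite[\S\S5.5--5.6]{Benson}. The choice of $F$ is
immaterial, because $\K_F(G)=\K_{\F_p}(G)$. Indeed, a relation over $F$ is one
over the residue field, hence over $\F_p$ by the Krull--Schmidt and
Noether--Deuring theorems. Conversely, an isomorphism $\F_p[X]\cong\F_p[Y]$ lifts
to a $G$-equivariant integer matrix of determinant coprime to $p$, which is
invertible over $F$.
\end{proof}

Let $J(G)$ denote the ideal $f_G(\K_F(G))$ of $\Z$. Inflation preserves the
coefficient of the whole group, so $J(G/N)\subseteq J(G)$ for all
$N\trianglelefteq G$. As $f_G$ vanishes on elements induced from proper
subgroups, it maps the group of imprimitive relations onto
$$
J'(G)=\sum_{1\ne N\trianglelefteq G}J(G/N).
$$

\begin{lemma}\label{lem:module}
For $X\in\B(G)$ and $\Theta,\Theta'\in\K_F(G)$, we have
$$
X\cdot\Theta\sim f_G(X)\Theta\qquad\text{and}\qquad
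f_G(\Theta')\Theta\sim f_G(\Theta)\Theta'.
$$
In particular, $J'(G)$ annihilates $\Prim_F(G)$.
\end{lemma}
\begin{proof}
For $H\ne G$, the relation $H\cdot\Theta=\Ind_H^G\Res_H^G\Theta$ is imprimitive.
This gives the first formula, by which both sides of the second are equivalent to
$\Theta\cdot\Theta'$. For the last claim, take $\Theta'$ to be imprimitive.
\end{proof}

\begin{lemma}[Dress]\label{lem:Dress}
For every prime $q$, there exists $E\in\B(G)$ such that $q\nmid f_G(E)$, and
$f_H(E)=0$ for all $H\le G$ that do not contain $O^q(G)$.
\end{lemma}
\begin{proof}
Given such an $H$, put $L=O^q(H)$, and let $T/L$ be a Sylow $q$-subgroup of
$\N_G(L)/L$. Then $T\ne G$, since $L$ does not contain $O^q(G)$. A conjugate of
$L$ that lies in $T$ has trivial image in $T/L$, so it equals $L$. Hence
$f_L(T)=(\N_G(L):T)$ is coprime to $q$, and by \eqref{eq:cong} so is $a=f_H(T)$.
The element $aG-T$ is sent to $0$ by $f_H$ and to $a$ by $f_G$. Let $E$ be the
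product of these elements over all such $H$.
\end{proof}

\begin{proposition}\label{prop:top}
\leavevmode
\begin{enumerate}[leftmargin=*,label={\upshape(\alph*)}]
\item We have $J(G)\subseteq q\Z$ if and only if $G$ is a $(p,q)$-Dress group.
\item If $G$ is not a Dress group, then $f_G$ induces an isomorphism
$\Prim_F(G)\cong\Z/J'(G)$, and $J(G)=\Z$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $O^q(G)$ is $p$-hypo-elementary, then $J(G)\subseteq q\Z$ by
\eqref{eq:cong} and Theorem \ref{thm:Conlon}. If it is not, then no
$p$-hypo-elementary subgroup contains it, so the element $E$ of Lemma
\ref{lem:Dress} is a relation with $f_G(E)\notin q\Z$.

(b) By (a), no prime divides all elements of $J(G)$, so there is a relation
$\Theta'$ with $f_G(\Theta')=1$. By Lemma \ref{lem:module}, every relation
$\Theta$ with $f_G(\Theta)=0$ is then imprimitive, and the result follows.
\end{proof}

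\section{Explicit relations}\label{sec:relations}

The elements in the next two propositions appear, as relations over $\Q$, in
\cite[Theorem B]{BD}. We show that they are relations over $F$, and use them to
complete the computation of $J(G)$.

\begin{proposition}\label{prop:dim1}
Let $G=W\rtimes D$, where $W\cong C_l$ with $l\ne p$, and $D$ acts faithfully on
$W$. Then for every $H\le D$,
$$
\Theta_H=H-WH+(D:H)(G-D)
$$
is a relation.
\end{proposition}
\begin{proof}
The $G$-set $G/D\times G/WH$ is isomorphic to $G/H$, so
$$
\Theta_H=(D-G)\cdot\bigl(WH-(D:H)G\bigr).
$$
Up to conjugacy, the subgroups of $G$ are $V$ and $WV$ for $V\le D$. If $V\ne1$,
then $WV$ has commutator subgroup $W$, so is not $p$-hypo-elementary, while $f_V$
kills the first factor, since $V$ fixes exactly one point of $G/D$. Both $f_1$
and $f_W$ kill the second factor. Now apply Theorem \ref{thm:Conlon}.
\end{proof}

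\begin{proposition}\label{prop:highdim}
Let $G=W\rtimes D$, where $W\cong(C_l)^d$ with $l\ne p$, and $D$ is any group.
Then the element $\Theta$ defined in Theorem \ref{thm:main}\textup{(B)(ii)(c)} is
a relation. Moreover, $f_G(\Theta)=1-s$, where $s$ is the number of $D$-stable
subgroups of index $l$ in $W$.
\end{proposition}
\begin{proof}
Identify $F[G/D]$ with the group ring $F[W]$, on which $W$ acts by multiplication
and $D$ by conjugation. For $V\le W$, let $e_V=\frac1{\#V}\sum_{v\in V}v$.
Consider $e_W$ together with the elements $e_U-e_W$ for all $U$ of index $l$ in
$W$. Each character $W\to\mathbb{C}^\times$ has kernel of index $1$ or $l$, so it
sends exactly one of these elements to $1$ and the others to $0$. They are
therefore orthogonal idempotents of $\Z[1/l][W]$ with sum $1$. As $l$ is
invertible in $F$, we get
$$
F[G/D]=Fe_W\oplus\bigoplus_{(W:U)=l}M_U,\qquad M_U=(e_U-e_W)F[W].
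$$
The group $G$ fixes $e_W$, and $gM_U=M_{gUg^{-1}}$ for $g\in G$. So the summands
indexed by the conjugates of $U$ add up to the module induced from the
$\N_G(U)$-module $M_U$. Here $\N_G(U)=W\N_D(U)$, and as modules under this group,
$$
M_U\oplus Fe_W=e_UF[W]\cong F[W/U]\cong F[W\N_D(U)/U\N_D(U)].
$$
Inducing to $G$ and summing over $U$ up to conjugacy, we find that in $\R_F(G)$,
$$
F[G/D]=F[G/G]+\sum_U\bigl(F[G/U\N_D(U)]-F[G/W\N_D(U)]\bigr).
$$
Thus $\Theta$ is a relation. The last claim holds because $W\N_D(U)=G$ exactly
when $U$ is $D$-stable.
\end{proof}

The following is \cite[Theorem 1.3]{GFI}; its analogue over $\Q$ is due to
Dokchitser \cite{Dok}.

\begin{corollary}\label{cor:J}
If $G$ is a $(p,q)$-Dress group and is not $p$-hypo-elementary, then $J(G)=q\Z$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:top}(a), it is enough to find a quotient $\bar G$ of $G$
with $q\in J(\bar G)$. The group $G/O_p(G)$ is not cyclic and has no non-trivial
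normal $p$-subgroup. It has the form $C\rtimes Q$, with $C$ cyclic of order
coprime to $pq$ and $Q$ a $q$-group.

If $Q$ acts non-trivially on $C$, then by coprimality it acts non-trivially on
$C/C^l$ for some prime $l\mid\#C$. This gives a quotient
$\bar G=C_l\rtimes C_{q^{k+1}}$ with faithful action, and we apply Proposition
\ref{prop:dim1} with $H=C_{q^k}$. If $Q$ acts trivially, then it is normal and
non-cyclic. So $q\ne p$, and there is a quotient $\bar G=C_q\times C_q$, which
has coefficient $-q$ in the relation of Proposition \ref{prop:highdim}.
\end{proof}

The next example is not needed for the proof of Theorem \ref{thm:main}.

\begin{example}\label{ex:18}
Let $p\ne3$, and let $G=W\rtimes D$, where $W=C_3\times C_3$, and $D=C_2$ inverts
either both factors or just one. All proper quotients of $G$ are
$2$-quasi-elementary, and one of them is $S_3$, so $J'(G)=2\Z$. In the relation
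of Proposition \ref{prop:highdim}, the coefficient of $G$ is $-3$, respectively
$-1$. Hence $\Prim_F(G)$ is non-trivial, and it is killed by $2$ by Lemma
\ref{lem:module}.

The first group is soluble and is not a Dress group, and its only
self-centralising abelian normal subgroup is $W$, which is reducible. Having
order $18$ and trivial centre, it is not of the form
$(C_l\rtimes D_1)\times(C_l\rtimes D_2)$. So it is missing from the list in
\cite[Theorem 1.1(A)]{BS}. (It is likewise missing from case (3b) of
\cite[Theorem A]{BD}; this does not affect the quasi-elementary groups referred
to in (B)(i).) The second group is $S_3\times C_3$, for which
\cite[Theorem 1.1(B)]{BS} would give $\Prim_F(G)\cong\Z$.
\end{example}

\section{Main reduction}\label{sec:reduction}

Two propositions restrict the structure of a group with a primitive relation:
the first applies to Dress groups, and the second to all others. After proving
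them we deduce Theorem \ref{thm:main}.

\begin{proposition}\label{prop:Dress}
Let $G$ be a $(p,q)$-Dress group, where $q=p$ is allowed. If $\Prim_F(G)\ne0$,
then $G=C\rtimes Q$, with $C$ cyclic of order coprime to $pq$ and $Q$ a
$q$-group.
\end{proposition}
\begin{proof}
Let $N$ be the Sylow $p$-subgroup of the $p$-hypo-elementary group $O^q(G)$; it
is normal in $G$. If $N=1$, then we may take $C=O^q(G)$, so suppose that $N\ne1$.
Since $G$ is not $p$-hypo-elementary, neither is $G/N$. By Corollary \ref{cor:J}
and Lemma \ref{lem:module}, $q$ annihilates $\Prim_F(G)$.

Let $\Theta=\sum_Hn_HH$ be a relation, and let $\Theta^N=\sum_{H\ge N}n_HH$ be
the virtual $G$-set of its $N$-fixed points. Then $f_H(\Theta^N)=f_H(\Theta)$ for
all $H\ge N$. If $H/N$ is $p$-hypo-elementary, then so is $H$. By Theorem
\ref{thm:Conlon}, $\Theta^N$ is therefore inflated from a relation of $G/N$, so
$\Theta^N\sim0$. With $E$ as in Lemma \ref{lem:Dress}, we have
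$$
E\cdot(\Theta-\Theta^N)=0,
$$
because $f_H$ kills the second factor if $H\ge O^q(G)$, and the first factor
otherwise. Lemma \ref{lem:module} gives $f_G(E)\Theta\sim0$. As $f_G(E)$ is
coprime to $q$, it follows that $\Theta\sim0$. Thus $\Prim_F(G)=0$, a
contradiction.
\end{proof}

\begin{proposition}\label{prop:minimal}
Suppose that $G$ is not a $(p,q)$-Dress group, but that all its proper quotients
are. Then $G$ is as in case \textup{(ii)} or \textup{(iii)} of Theorem
\ref{thm:main}\textup{(A)}.
\end{proposition}
\begin{proof}
Put $M=O^q(G)$. The hypotheses imply that $O_p(G)=1$, that $M$ is not
$p$-hypo-elementary, and that
\begin{equation}\label{eq:min}
MN/N\text{ is $p$-hypo-elementary whenever }1\ne N\trianglelefteq G.
\end{equation}

\textbf{Case 1: $M$ is nilpotent.}
Then $\#M$ is coprime to $p$, since $O_p(G)=1$, and to $q$, since $O^q(M)=M$. So
$G=M\rtimes D$ for a Sylow $q$-subgroup $D$, and the groups in \eqref{eq:min} are
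cyclic. As $M$ is nilpotent and not cyclic, $M/[M,M]M^l$ is non-cyclic for some
prime $l$. By \eqref{eq:min}, we have $[M,M]M^l=1$, so $W=M$ is an elementary
abelian $l$-group. The subgroup $\Cen_D(W)$ is normal in $G$ and meets $W$
trivially, so it is trivial by \eqref{eq:min}. If $W$ is reducible, then by
Maschke's theorem it is the direct product of two non-trivial normal subgroups of
$G$, and both are cyclic by \eqref{eq:min}. So $G$ is as in (ii).

\textbf{Case 2: $M$ is not nilpotent.}
Let $W\le M$ be a minimal normal subgroup of $G$. If $W$ is non-abelian, then it
is a power of a non-abelian simple group, and embeds in $G/\Cen_G(W)$. All proper
quotients of $G$ are soluble, so $\Cen_G(W)=1$. Hence $G/W$ embeds in $\Out(W)$,
and $G$ is as in (iii).

Otherwise $W\cong(C_l)^d$ with $l\ne p$. Choose a non-normal Sylow subgroup $P$
of $M$, taking it to be a Sylow $p$-subgroup if $p\mid\#M$; this is possible
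because $O_p(G)=1$. By \eqref{eq:min}, the group $M/W$ has a normal Sylow
$p$-subgroup, and is cyclic if $p\nmid\#M$. Either way, $PW/W$ is a normal Sylow
subgroup of $M/W$, so $PW\trianglelefteq G$. The Frattini argument gives $G=WD$,
where $D=\N_G(P)\ne G$. Then $W\cap D$ is normal in $G$ and is not $W$, so it is
trivial. Thus $G=W\rtimes D$, where $D$ is a $(p,q)$-Dress group acting
irreducibly on $W$.

Finally, suppose that the normal subgroup $N=\Cen_D(W)$ of $G$ is non-trivial. By
\eqref{eq:min}, the commutator subgroup of $MN/N$ is a $p$-group, so the
$l$-group $[W,P]$ lies in $N\cap W=1$. But then $W\le\N_G(P)=D$, which is absurd.
So the action is faithful, and $G$ is as in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We start with part (A). By Theorem \ref{thm:Conlon}, $G$ is not
$p$-hypo-elementary. If $G$ is a $(p,q)$-Dress group, then $G=C\rtimes Q$ as in
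Proposition \ref{prop:Dress}. For $q=p$ this is case (iv). For $q\ne p$ it is
case (i), unless $C$ has prime order and $Q$ acts faithfully, which is case (ii).
If $G$ is not a Dress group, then Proposition \ref{prop:top}(b) shows that
$J'(G)\subseteq q\Z$ for some prime $q$. By Proposition \ref{prop:top}(a), all
proper quotients of $G$ are then $(p,q)$-Dress groups, and Proposition
\ref{prop:minimal} applies.

In a group of order coprime to $p$, the $p$-hypo-elementary subgroups are the
cyclic ones, and $f_{\langle g\rangle}(X)$ is the value at $g$ of the character
of $\Q[X]$. So in case (i), Theorem \ref{thm:Conlon} shows that $\K_F$ and
$\K_\Q$ agree on all subquotients of $G$. This proves (B)(i).

In cases (ii) and (iii) we have $\Cen_G(W)\le W$, so every non-trivial normal
subgroup of $G$ meets $W$ non-trivially. We prove the rest of (B) in two cases.

\textbf{Case 1: $G$ is not a Dress group.}
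Then $l\ne p$ in (ii), and $f_G$ identifies $\Prim_F(G)$ with $\Z/J'(G)$, by
Proposition \ref{prop:top}(b).

Suppose that $W$ is a minimal normal subgroup. Then every proper quotient of $G$
is a quotient of $D$, so $J'(G)=J(D)$. This ideal is $0$ if $D$ is
$p$-hypo-elementary, and $q\Z$ otherwise, by Corollary \ref{cor:J}. That proves
(B)(iii), and in (ii) it remains to check that $\Theta$ is a relation with
$f_G(\Theta)=1$. For $d\ge2$ this is Proposition \ref{prop:highdim} with $s=0$.
For $d=1$, the group $D$ is cyclic, and its order has two distinct prime factors
because $G$ is not a Dress group. So we are in (a), where
$\Theta=\alpha\Theta_{C_n}+\beta\Theta_{C_m}$ is a relation by Proposition
\ref{prop:dim1}, and $f_G(\Theta)=1$.

Suppose instead that $W=W_1\times W_2$ is reducible. As $G$ is not an $l$-group,
the $q$-group $D$ acts non-trivially on one factor, say $W_1$. Hence
$q\mid l-1$, and $G/W_2$ is not $p$-hypo-elementary. All proper quotients of $G$
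are $q$-quasi-elementary, because $W$ has cyclic image in them. So $J'(G)=q\Z$.
Since $D$ permutes the $l+1$ subgroups of index $l$ in $W$, Proposition
\ref{prop:highdim} gives $f_G(\Theta)\equiv1-(l+1)\equiv-1\pmod q$, so $\Theta$
is a generator.

\textbf{Case 2: $G$ is a $(p,r)$-Dress group for a prime $r$.}
Then $G$ is soluble, so we are in (ii). By Proposition \ref{prop:Dress}, $G$ has
a cyclic normal subgroup $C$ of $r$-power index and of order coprime to $pr$.

If $C=1$, then $G$ is an $l$-group. So $D$ acts trivially on the semisimple
module $W$, whence $D=1$. As $G$ is not $p$-hypo-elementary, we get
$G=C_l\times C_l$ with $l\ne p$. All proper subgroups and quotients of $G$ are
cyclic, so $\Prim_F(G)=\K_F(G)$, and $f_G$ maps this group isomorphically onto
$J(G)=l\Z$. The relation in (c) maps to $-l$, so it is a generator.

If $C\ne1$, then $C\cap W\ne1$, so $l\notin\{p,r\}$ and
$W\le C\le\Cen_G(W)=W$. Thus $d=1$ and $D$ is a non-trivial cyclic $r$-group. We
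are in (b), with $q=r$, and $\Theta=\Theta_{C_{q^k}}$ is a relation with
$f_G(\Theta)=q$. All proper quotients of $G$ are cyclic, so $f_G$ induces a
surjection $\Prim_F(G)\to J(G)=q\Z$. To see that it is injective, let $\Psi$ be a
relation with $f_G(\Psi)=0$. The coefficient of $D$ in $\Psi$ is then
$f_D(\Psi)$, which is $0$ because $D$ is cyclic. So $\Psi$ is a linear
combination of the subgroups $V$ and $WV$ with $V\le C_{q^k}$. Let $\Psi_0$ be
the same linear combination in $\B(G_0)$, where $G_0=WC_{q^k}$. Each of these
subgroups is normalised by $D$, and $G_0$ is normal of index $q$ in $G=G_0D$, so
$\Res^G_{G_0}\Psi=q\Psi_0$. By Theorem \ref{thm:Conlon}, $\Psi_0$ is a relation
of $G_0$, so $\Psi=\Ind_{G_0}^G\Psi_0$ is imprimitive. Hence $\Prim_F(G)$ is
infinite cyclic, generated by $\Theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} A. Bartel and T. Dokchitser, \emph{Brauer relations in finite
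groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2473--2512. Statements are cited
from arXiv:1103.2047.

\bibitem{GFI} A. Bartel and M. Spencer, \emph{A note on Green functors with
inflation}, J. Algebra \textbf{483} (2017), 230--244; arXiv:1604.07608.

\bibitem{BS} A. Bartel and M. Spencer, \emph{Relations between permutation
representations in positive characteristic}, arXiv:1709.10031.

\bibitem{Benson} D. J. Benson, \emph{Representations and cohomology I}, Cambridge
Stud. Adv. Math. 30, Cambridge University Press, 1991.

\bibitem{Bouc} S. Bouc, \emph{The Dade group of a $p$-group}, Invent. Math.
\textbf{164} (2006), 189--231.

\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory},
Vol. II, Wiley, 1987.

\bibitem{Del} P. Deligne, \emph{Les constantes des \'equations fonctionnelles des
fonctions $L$}, in Modular functions of one variable II, Lecture Notes in Math.
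349, Springer, 1973, 501--597.

\bibitem{Dok} T. Dokchitser, \emph{Solomon's induction in quasi-elementary
groups}, arXiv:1006.5752.

\bibitem{Dress} A. Dress, \emph{A characterisation of solvable groups}, Math. Z.
\textbf{110} (1969), 213--217.

\bibitem{Spe} M. Spencer, \emph{Brauer relations, induction theorems and
applications}, PhD thesis, University of Warwick, 2017.

\end{thebibliography}

\end{document}
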